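\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}

\title{Hofer flats in cotangent bundles via generating families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short finite-dimensional proof of Usher's theorem that the Hamiltonian diffeomorphism group of a cotangent bundle, and the orbits of fibers and conormal bundles under this group, contain infinite-dimensional quasi-flats for Hofer's metric. The proof applies to every closed connected base of positive dimension and computes the relevant distances exactly. It uses Chekanov's theorem on generating families and elementary topology. No Floer theory and no information about geodesics are needed.
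\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed connected manifold of positive dimension, and give $T^*N$ the symplectic form $\omega=d(p\,dq)$. A compactly supported function $K\co[0,1]\times T^*N\to\R$ generates an isotopy $\phi_K^t$ through the equation $\omega(\cdot,X_{K_t})=dK_t$, and the maps $\phi_K^1$ form the group $Ham(T^*N)$. Hofer's norm \cite{Ho} and the associated bi-invariant metric are
\[
\|\phi\|=\inf_{\phi_K^1=\phi}\int_0^1(\max K_t-\min K_t)\,dt,\qquad d(\phi,\psi)=\|\phi\psi^{-1}\|.
\]
For closed subsets $L,L'$ in the same orbit of this group, put $\delta(L,L')=\inf\{\|\phi\|:\phi(L)=L'\}$. We write $0_N$ for the zero section and $\nu^*Q$ for the conormal bundle of a submanifold $Q\subset N$.

Let $\R^\infty$ be the space of real sequences $\vec a=(a_1,a_2,\ldots)$ with finitely many nonzero terms, and let $osc(\vec a)=\max_ia_i-\min_ia_i$. Usher \cite{U} embedded $\R^\infty$ quasi-isometrically in $Ham(T^*N)$, and in the orbits of certain conormal bundles, under a hypothesis on the Morse indices of geodesics in $N$. We give a simpler proof of his results, in the following form.

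\begin{theorem}\label{flat}
For every neighborhood $U$ of $0_N$ there is a linear map $F\co\R^\infty\to C_c^\infty(U\setminus 0_N)$, with $\max F(\vec a)-\min F(\vec a)=osc(\vec a)$, such that $\Phi(\vec a)=\phi^1_{F(\vec a)}$ defines a homomorphism $\R^\infty\to Ham(T^*N)$ and
\[
d\big(\Phi(\vec a),\Phi(\vec b)\big)=\delta\big(\Phi(\vec a)(\nu^*Q),\Phi(\vec b)(\nu^*Q)\big)=osc(\vec a-\vec b)
\]
for all $\vec a,\vec b\in\R^\infty$ and every nonempty closed submanifold $Q\neq N$.
\end{theorem}

We have $osc(\vec a)\geq\|\vec a\|_\infty$, and a cotangent fiber is the conormal bundle of a point. So Theorem \ref{flat} contains both Theorem 1.1 and Theorem 1.2 of \cite{U}, without their hypotheses on geodesics and without the additive constant in the latter.

As in \cite{U}, the Hamiltonians are radial. Fix any Riemannian metric on $N$. For $f\in C_c^\infty((0,\infty))$ let $H_f(q,p)=f(|p|)$ and $\phi_f=\phi^1_{H_f}$.

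\begin{theorem}\label{radial}
Let $L=\nu^*Q$, where $Q\neq N$ is a nonempty closed submanifold. For every $f\in C_c^\infty((0,\infty))$,
\[
\delta(L,\phi_f(L))=\|\phi_f\|=\max f-\min f.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{flat}, assuming Theorem \ref{radial}]
Choose $R>0$ with $\{|p|\leq R\}\subset U$, and smooth functions $f_i\geq0$ with maximum $1$ and support in $(2^{-i}R,2^{1-i}R)$. Put $F(\vec a)=\sum_ia_iH_{f_i}$. Since some $a_i$ is zero, the maximum and minimum of $F(\vec a)$ are $\max_ia_i$ and $\min_ia_i$. Functions of $|p|$ Poisson commute, so $\Phi$ is a homomorphism. The invariance of $d$ and $\delta$ reduces the claim to Theorem \ref{radial} for $f=\sum_i(a_i-b_i)f_i$.
\end{proof}

\subsection{Related work}
Usher's proof estimates the boundary depth of the Floer complex of $\nu^*Q$ and a disjoint fiber. It requires a computation of the grading of that complex in terms of geodesics. Feng and Zhang adapted it to the spectral norm in \cite{FZ1}. In \cite{FZ2} they obtained infinite-dimensional quasi-flats for the codisk bundle of every closed manifold and for orbits of conormal bundles, so the removal of the hypothesis on geodesics is due to them. Their proof uses spectral invariants in Hamiltonian and wrapped Floer cohomology, heaviness results based on work of Mailhot and Gong, and the identification of these cohomologies with the homology of loop and path spaces. It also applies to other Liouville domains, which we do not treat.

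Our argument borrows several ideas. Bounding Hofer length by suspending a loop is Polterovich's method \cite[Chapter 7]{Po}. His application of it to cosphere bundles, recorded in \cite[Section 1.1]{U}, gives an estimate in the universal cover of $Ham(T^*N)$ when $N$ has nonpositive curvature. The work closest to ours in method is that of Chernov and Nemirovski \cite[Sections 2 and 3]{CN}, which follows a strategy of Eliashberg and Polterovich \cite{EP}. They exclude contractible positive Legendrian loops in $ST^*N$ by showing that a generating hypersurface for the suspension would be a fiber bundle over $N$. In our setting the corresponding set need not be a bundle, and we trap it between two bundles instead. The division of critical points into two groups that makes this possible is akin to the sheaf-theoretic splitting behind the connectedness of $\gamma$-supports \cite[Section 6]{AGIV}. Finally, the comparison with a fiber disjoint from $\nu^*Q$ comes from \cite{U}.

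\subsection{Summary of the proof}
Suppose that some isotopy carries $L$ to $\phi_f(L)$ too cheaply. Combining it with the flow of $H_f$, and closing up with a rescaled copy, we get a contractible loop whose Hamiltonian has no zero where the moving copy of $L$ meets a certain cosphere bundle $\{|p|=r\}$.

To exclude such a loop, we replace $L$ by a compact Legendrian lying near it and describe the suspension of the loop by a function $T\co N\times Z\to\R$. Here the loop parameter is one of the coordinates on $Z$. At the critical points of $T$ along $Z$ we have $|\partial_qT|\neq r$, so each of them is either inner or outer. A radial Hamiltonian flow shifts the outer critical values by any desired amount and leaves the inner ones fixed.

We choose a level $\lambda$ that only outer points reach. Shifting far up and far down then traps $\{T\leq\lambda\}$ between two fiber bundles over $N$, both homotopy equivalent to it. This is impossible, because the homology of $N\times Z$ relative to $\{T\le\lambda\}$ is nonzero, while the corresponding group over a point away from $Q$ vanishes.

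\subsection{Outline of the paper}
Section \ref{gens} states Chekanov's theorem, the only result from symplectic topology that we use, and proves two lemmas about sublevel sets. Section \ref{loops} proves the statement about loops. Section \ref{estimate} deduces Theorem \ref{radial}.

\section{Generalities on generating families and sublevel sets}\label{gens}

For a closed manifold $X$, the space $J^1X=T^*X\times\R$ carries the contact form $\alpha=dz-p\,dq$. A function $S(q,\xi)$ on $X\times\R^n$ is a \emph{generating family} for $\Lambda\subset J^1X$ if $0$ is a regular value of $\partial_\xi S$ and
\[
\Lambda=\{(q,\partial_qS,S):\partial_\xi S=0\}.
\]
The map from $\{\partial_\xi S=0\}$ to $J^1X$ appearing here is always a Legendrian immersion.

The next theorem is due to Chekanov \cite{Ch}. For this formulation see \cite[Theorem 3.1]{JT} or \cite[Proposition 3.24]{My}. Its proof is a finite-dimensional composition formula.

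\begin{theorem}\label{chekanov}
Let $\Lambda_\kappa$, $0\leq\kappa\leq1$, be a smooth isotopy of closed Legendrian submanifolds of $J^1X$. Suppose that $\Lambda_0$ has a generating family $h\co X\times\R\to\R$ which, outside a compact set, is a nonzero linear function of the last variable. Then there are a nondegenerate quadratic form $P$ on some $\R^k$ and a smooth path of generating families $S_\kappa\co X\times\R\times\R^k\to\R$ for $\Lambda_\kappa$, such that $S_0=h+P$ and all the $S_\kappa$ agree outside one compact set.
\end{theorem}

Now let $X$ be a compact manifold, possibly with boundary, and $Z$ a complete Riemannian manifold. Call a smooth function $S\co X\times Z\to\R$ \emph{tame} if its first derivatives along $X$ are bounded and $|\nabla_ZS|$ is bounded away from zero outside a compact set. Tameness is preserved if we restrict to a compact submanifold of $X$, or regard a closed factor of $X$ as part of $Z$. All homology groups below have coefficients in $\Z/2$.

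\begin{lemma}\label{trivial}
If $S$ is tame and $\lambda$ is a regular value of $S(x,\cdot)$ for every $x\in X$, then the pair $(X\times Z,\{S\leq\lambda\})$ is a locally trivial bundle of pairs over $X$.
\end{lemma}

\begin{proof}
There is $\ep>0$ such that $|\nabla_ZS|\geq\ep$ wherever $|S-\lambda|\leq\ep$. Let $\theta\co\R\to[0,1]$ be smooth, equal to $1$ near $\lambda$, and supported in $(\lambda-\ep,\lambda+\ep)$. Lift each tangent vector $u$ of $X$ to
\[
u-\theta(S)\,dS(u)\frac{\nabla_ZS}{|\nabla_ZS|^2}.
\]
The lift of a unit vector has uniformly bounded length, so parallel transport is defined along every path in $X$. It preserves $S$ near the level $\lambda$, and hence preserves $\{S\le\lambda\}$. Transport along the rays of a chart gives a local trivialization.
\end{proof}

\begin{lemma}\label{trap}
Let $T\co([-s_0,s_0]\times N)\times Z\to\R$ be tame, and write $T_s=T(s,\cdot,\cdot)$. Suppose that at every point where $T=\lambda$ and $\nabla_ZT=0$ we have
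\begin{equation}\label{three}
\partial_sT<0,\qquad\partial_qT\neq0,\qquad|s|<s_0.
\end{equation}
If $H_*(Z,\{T_0(q_0,\cdot)\leq\lambda\})=0$ for some $q_0\in N$, then $H_*(N\times Z,\{T_0\leq\lambda\})=0$.
\end{lemma}

\begin{proof}
We first make the sublevel sets nested. On the closed set $\{T=\lambda,\ \partial_sT\geq0\}$ the function $|\nabla_ZT|$ is bounded away from zero, by tameness and the first condition in (\ref{three}). So for a large constant $c$ the bounded vector field $Y_s=-c\,\nabla_ZT_s/(1+|\nabla_ZT_s|)$ satisfies $\partial_sT+dT_s(Y_s)<0$ on all of $\{T=\lambda\}$. Let $\Theta_s$ be its flow, with $\Theta_0$ the identity. This flow preserves each fiber $\{q\}\times Z$, and the sets
\[
E_s=\{T_s\circ\Theta_s\leq\lambda\}\subset N\times Z
\]
increase with $s$. Write $E_\pm=E_{\pm s_0}$, and let $E_s(q)\subset Z$ be the fiber of $E_s$ over $q$.

By the second condition, $\lambda$ is a regular value of each $T_s$. So Lemma \ref{trivial} makes $\mathcal E=\{(s,e):e\in E_s\}$ a bundle over $[-s_0,s_0]$, and each inclusion $i_s\co E_s\to\mathcal E$ is a homotopy equivalence. For $s<s'$, increasing the first coordinate gives a homotopy from $i_s$ to $i_{s'}|_{E_s}$. Hence the inclusions $E_-\subset E_0\subset E_+$ are homotopy equivalences.

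By the third condition and Lemma \ref{trivial}, the pairs $(N\times Z,E_\pm)$ are bundles over $N$. A map of fiber bundles over $N$ that is a homotopy equivalence restricts to a homotopy equivalence on each fiber \cite[Theorem 6.1]{Do}. Therefore the composite
\[
H_*(Z,E_-(q_0))\to H_*(Z,E_0(q_0))\to H_*(Z,E_+(q_0))
\]
is an isomorphism. The middle group is zero, so the last one is too. As $N$ is connected, every fiber of $(N\times Z,E_+)$ has zero homology. Mayer--Vietoris, applied to a finite trivializing cover of $N$, gives $H_*(N\times Z,E_+)=0$. Thus $H_*(N\times Z,E_0)=0$.
\end{proof}

\section{Contractible loops and cosphere bundles}\label{loops}

Fix $Q$ and $L=\nu^*Q$ as in Theorem \ref{radial}. For $w=(q,p,z)\in J^1N$ we write $\bar w=(q,p)$, $|w|=|p|$ and $z(w)=z$.

Let $\G_R$ be the group of diffeomorphisms of $J^1N$ that preserve $\alpha$ and restrict on $\{|p|\geq R\}$ to a translation $z\mapsto z+\mathrm{const}$. Each $\chi\in\G_R$ commutes with the Reeb field $\partial_z$, and so covers a diffeomorphism $\bar\chi$ of $T^*N$. The \emph{Hamiltonian} of a smooth path $\chi_t$ in $\G_R$ is the function $G_t$ on $T^*N$ defined by
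\[
G_t(\bar\chi_t(\bar w))=-\alpha(\partial_t\chi_t(w)).
\]
By Cartan's formula, $X_{G_t}$ is the velocity field of $\bar\chi_t$. Conversely, if each $G_t$ is constant on $\{|p|\geq R\}$, then the flow $\tilde\phi_G^t$ of $X_{G_t}+\big((p\,dq)(X_{G_t})-G_t\big)\partial_z$ is a path in $\G_R$ with Hamiltonian $G_t$.

\begin{prop}\label{zero}
Let $0<r<R$, and let $\{\chi_t\}_{t\in S^1}$ be a smooth loop in $\G_R$ that is smoothly homotopic in $\G_R$ to the constant loop at the identity. Then for some $t$ its Hamiltonian $G_t$ vanishes at a point of $\bar\chi_t(L)\cap\{|p|=r\}$.
\end{prop}

The proof occupies the rest of this section. Suppose that the conclusion fails. The compact sets
\[
C_\eta=\bigcup_{t\in S^1}\bar\chi_t^{-1}\big(\{G_t=0\}\cap\{r-\eta\leq|p|\leq r+\eta\}\big)
\]
decrease to $C_0$ as $\eta\to0$, and $C_0$ misses $L$. So we can fix $\eta\in(0,r)$ with $C_\eta\cap L=\varnothing$.

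Fix also a smooth homotopy $\chi_{\kappa,t}$ in $\G_R$ from $\chi_{0,t}=\mathrm{id}$ to $\chi_{1,t}=\chi_t$. By compactness there is a constant $A$ with $|z(\chi_{\kappa,t}(w))-z(w)|\leq A$ for all $\kappa,t,w$.

\subsection{A compact Legendrian near the conormal bundle}
Let $\rho=\rho_0(\mathrm{dist}(\cdot,Q)^2)$, where $\rho_0$ is smooth, $\rho_0(0)=1$, $\rho_0'<0$ on $[0,\ep^2)$, and $\rho_0=0$ on $[\ep^2,\infty)$. For small $\ep$ the function $\rho\co N\to[0,1]$ is smooth and vanishes at some point $q_0$. Its critical set in $\{\rho>0\}$ is $Q$, along which it has a nondegenerate maximum. If $\rho(q)>0$, every multiple of $d\rho_q$ is the parallel transport of a covector in $L$ along a geodesic of length less than $\ep$. Since $C_\eta$ is compact and misses $L$, we may take $\ep$ so small that none of these multiples lies in $C_\eta$.

Choose $\beta\in C_c^\infty(\R)$ with $\beta(y)=2+2y-y^3/3$ on $[-1,1]$ and $\beta'<1$ elsewhere. Define
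\[
h(q,y)=y-\rho(q)\beta(y)\qquad\text{on }N\times\R.
\]
Then
\[
\Sigma:=\{\partial_yh=0\}=\{(q,y):|y|\leq1,\ \rho(q)(2-y^2)=1\}.
\]
This is a compact regular level set of $\partial_yh$, because a point of $\Sigma$ with $y=0$ has $\rho=1/2$ and hence $d\rho\neq0$. Two distinct points $(q,\pm y)$ of $\Sigma$ have different values of $h$, since $h(q,\cdot)$ is strictly decreasing between them. So for every $M>0$ the function $Mh$ generates a closed embedded Legendrian $\Lambda\subset J^1N$.

On $\Sigma$ we have $\partial_qh=-\beta(y)\,d\rho$, with $\beta(y)>0$ and $\rho(q)>0$. It follows that
\begin{equation}\label{near}
\bar w\notin C_\eta\quad\text{and}\quad\bar w\notin T^*_{q_0}N\qquad\text{for all }w\in\Lambda.
\end{equation}
It also follows that the critical set of $h$ consists of $Q\times\{1\}$, where $h=-8/3$, and $Q\times\{-1\}$, where $h=-4/3$. Both are nondegenerate critical manifolds, since $\beta(\pm1)\neq0$ and $\beta''(\pm1)\neq0$.

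In particular $\partial_qh$ has no zero on the compact set $\Sigma\cap\{|h+2|\leq1/3\}$. Fix $M>3A$ so large that $M|\partial_qh|>R$ on this set, and put $\lambda=-2M$. Every $w\in\Lambda$ with $|z(w)-\lambda|\leq A$ then has $|w|>R$. Consequently, for all $\kappa$ and $t$,
\begin{equation}\label{steep}
w\in\Lambda,\quad z(\chi_{\kappa,t}(w))=\lambda\qquad\Longrightarrow\qquad|w|>R,\quad\bar\chi_{\kappa,t}(\bar w)=\bar w.
\end{equation}

\subsection{A generating family for the suspension}
Let $v$ be a smooth function of $|p|$ that equals $0$ for $|p|\leq r-\eta$ and $1$ for $|p|\geq r+\eta$, and let $V^s=\tilde\phi^s_v$. Then $V^s$ preserves $\alpha$ and $|p|$. It is the identity on $\{|p|<r-\eta\}$ and the translation $z\mapsto z-s$ on $\{|p|>r+\eta\}$. Choose
\begin{equation}\label{szero}
s_0>\max\{|z(\chi_t(w))-\lambda|:t\in S^1,\ w\in\Lambda\}.
\end{equation}

Let $B$ be the torus $S^1\times(\R/4s_0\Z)$, and let $\sigma\co\R/4s_0\Z\to\R$ be smooth with $\sigma(s)=s$ on $[-s_0,s_0]$. For $b=(t,s)\in B$ put $g_{\kappa,b}=V^{\kappa\sigma(s)}\circ\chi_{\kappa,t}$. The map
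\[
\Lambda\times B\to J^1N\times T^*B=J^1(N\times B),\qquad(w,b)\mapsto\big(g_{\kappa,b}(w),\,b,\,\alpha(\partial_bg_{\kappa,b}(w))\big)
\]
is a Legendrian embedding, because $g_{\kappa,b}^*\alpha=\alpha$ vanishes on $\Lambda$. For $\kappa=0$ its image is $\Lambda\times0_B$, which is generated by $Mh$. Theorem \ref{chekanov} gives generating families $S_\kappa(q,t,s,y,\xi)$ for these Legendrians.

Restrict $s$ to $[-s_0,s_0]$, and collect the variables $(t,y,\xi)$ into $Z=S^1\times\R\times\R^k$. We obtain a function $S$ on $([0,1]\times[-s_0,s_0]\times N)\times Z$, whose slices we denote by $S_{\kappa,s}\co N\times Z\to\R$. It equals $Mh(q,y)+P(\xi)$ when $\kappa=0$ and also outside a compact set, so it is tame. By the definition of a generating family, at each point where $\nabla_ZS=0$ there is $w\in\Lambda$ such that, with $b=(t,s)$,
\begin{equation}\label{crit}
(q,\partial_qS,S)=g_{\kappa,b}(w),\qquad0=\partial_tS=\alpha(\partial_tg_{\kappa,b}(w)),\qquad\partial_sS=\alpha(\partial_sg_{\kappa,b}(w)).
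\end{equation}

\subsection{The contradiction}
We show that $T_s=S_{1,s}$ violates Lemma \ref{trap}. The first claim is that
\begin{equation}\label{homology}
H_*(Z,\{T_0(q_0,\cdot)\leq\lambda\})=0,\qquad H_*(N\times Z,\{T_0\leq\lambda\})\neq0.
\end{equation}
Consider a point with $s=0$, $S=\lambda$ and $\nabla_ZS=0$. By (\ref{crit}) and (\ref{steep}) we have $(q,\partial_qS)=\bar w$ with $|w|>R$. So $\partial_qS\neq0$, and $q\neq q_0$ by (\ref{near}). Thus for every $\kappa$, the number $\lambda$ is a regular value both of $S_{\kappa,0}$ and of $S_{\kappa,0}(q_0,\cdot)$. By Lemma \ref{trivial}, applied over the interval of values of $\kappa$, it suffices to check (\ref{homology}) with $S_{0,0}=Mh+P$ in place of $T_0$.

Over $q_0$ this function is $My+P(\xi)$, and $Z$ deformation retracts onto its sublevel set along the $y$-direction. On $N\times Z$ its gradient is bounded away from zero outside a compact set. Its critical points above the level $\lambda$ form one nondegenerate critical manifold, $Q\times S^1\times\{-1\}\times\{0\}$. By Morse--Bott theory the second group in (\ref{homology}) is a degree shift of $H_*(Q\times S^1)$, which is nonzero. This proves (\ref{homology}).

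It remains to verify (\ref{three}). Consider a point with $\kappa=1$, $T=\lambda$ and $\nabla_ZT=0$. Let $w$ be given by (\ref{crit}), and put $w'=\chi_t(w)$. Since $V^s$ preserves $\alpha$ and $v$, the equations (\ref{crit}) read
\[
(q,\partial_qT,\lambda)=V^s(w'),\qquad G_t(\bar w')=0,\qquad\partial_sT=-v(\bar w').
\]
Because $\bar w\notin C_\eta$, the middle equation forces $|w'|<r-\eta$ or $|w'|>r+\eta$. In the first case $V^s$ fixes $w'$, so $z(w')=\lambda$, and (\ref{steep}) gives $|w'|>R$, which is absurd. Hence $|w'|>r+\eta$. Then $\partial_sT=-1$ and $|\partial_qT|=|w'|\neq0$. Moreover $\lambda=z(w')-s$, so $|s|<s_0$ by (\ref{szero}).

Thus (\ref{three}) holds, and Lemma \ref{trap} contradicts (\ref{homology}). This proves Proposition \ref{zero}.\qed

\section{Estimating the Hofer distance}\label{estimate}

\begin{prop}\label{bound}
Let $K$ be a compactly supported Hamiltonian with $\phi_K^1(L)=\phi_f(L)$. Then for every $r>0$,
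\[
\int_0^1\min K_u\,du\ \leq\ f(r)\ \leq\ \int_0^1\max K_u\,du.
\]
\end{prop}

\begin{proof}
Choose $R>r$ such that $K$ and $H_f$ are supported in $\{|p|<R\}$. Put $\psi_u=(\tilde\phi_{H_f}^u)^{-1}\circ\tilde\phi_K^u$ for $0\le u\le1$. Then $\bar\psi_1(L)=L$, and the Hamiltonian of this path is $K_u\circ\phi_{H_f}^u-H_f$.

The dilation $m_c(q,p,z)=(q,cp,cz)$ multiplies $\alpha$ by $c$. So
\[
\psi_{u,c}=m_c\circ\psi_u\circ m_c^{-1},\qquad(u,c)\in[0,1]\times[r/R,1],
\]
is a smooth family in $\G_R$, and $\psi_{u,c}$ is the identity on $\{|p|\geq cR\}$. Go once around the boundary of this rectangle, traversing the side $c=1$ with $u$ nondecreasing. Use a smooth parametrization $t\mapsto(u(t),c(t))$ by $S^1$ that pauses at the corners. The result is a loop $\chi_t$ in $\G_R$. It is contractible, because the rectangle is convex and $\psi_{0,1}=\mathrm{id}$. We examine its Hamiltonian $G_t$ on the set $\bar\chi_t(L)\cap\{|p|=r\}$, one side at a time.

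\begin{itemize}
\item On the side $c=1$ we have $G_t\leq\dot u(t)\big(\max K_{u(t)}-f(r)\big)$.
\item On the side $u=1$ we have $\bar\chi_t(L)=L$, since $L$ is invariant under dilations. So $X_{G_t}$ is tangent to the Lagrangian $L$, and $G_t|_L$ is locally constant. As $N$ is connected and $Q\neq N$, every component of $L$ reaches $\{|p|\geq R\}$, where $G_t=0$. Hence $G_t|_L=0$.
\item On the sides $c=r/R$ and $u=0$, the map $\chi_t$ is the identity on $\{|p|\geq r\}$. So $G_t=0$ there.
\end{itemize}

Thus $G_t\leq\mu(t)$ on $\bar\chi_t(L)\cap\{|p|=r\}$, for a continuous function $\mu\co S^1\to\R$ with
\[
\int_{S^1}\mu\,dt=\int_0^1\max K_u\,du-f(r).
\]
Suppose that this number is negative. Then there is a smooth function $\ell\co S^1\to\R$ with $\ell'>\mu$. Compose $\chi_t$ with the translation $z\mapsto z+\ell(t)$. The new loop is still contractible in $\G_R$ and still covers $\bar\chi_t$. Its Hamiltonian $G_t-\ell'(t)$ is negative on $\bar\chi_t(L)\cap\{|p|=r\}$ for every $t$, contradicting Proposition \ref{zero}.

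This proves the right-hand inequality. Going around the rectangle in the opposite direction gives a function $\mu$ with integral $f(r)-\int_0^1\min K_u\,du$, and the same argument proves the left-hand inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radial}]
Apply Proposition \ref{bound} at a maximum point and at a minimum point of $f$. Every $K$ with $\phi_K^1(L)=\phi_f(L)$ then satisfies $\int_0^1(\max K_u-\min K_u)\,du\geq\max f-\min f$. Therefore
\[
\max f-\min f\leq\delta(L,\phi_f(L))\leq\|\phi_f\|\leq\max f-\min f,
\]
where the last inequality holds because $H_f$ generates $\phi_f$.
\end{proof}

\end{document}
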